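\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{{\mathrm{G}_2}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
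\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[]{Generalized $\GG$-theta functions of higher level and $\SO_4$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\'egoire and Pauly showed that pull-back from $\GG$ to $\SL_2\times\SL_2$ identifies the generalized $\GG$-theta functions of level one with the invariant part of a tensor product of two Verlinde spaces for $\SL_2$. We study this map at all levels $l$, on an arbitrary smooth projective complex curve of genus at least $2$. It is injective exactly for $l\le 2$ and surjective exactly for $l=1$. At level two we obtain a new isomorphism: the $\GG$-theta functions are precisely the sections over the stack of $\SO_4$-bundles whose values depend only on the associated $\GG$-bundle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $C$ is a smooth connected projective curve over $\CC$ whose genus $g$ is at least $2$, and $J$ is its Jacobian. We write $\cM(G)$ for the stack of principal $G$-bundles on $C$ and, when $G$ is simple and simply connected, $\cL_G$ for the ample generator of its Picard group. We put $V_k=H^0(\cM(\SL_2),\cL_{\SL_2}^k)$.

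\bigskip

The homomorphism $\SL_2\times\SL_2\to\SO_4\subset\GG$ gives a morphism $j:\cM(\SL_2)^2\to\cM(\GG)$, and hence for every level $l\geq 1$ a linear map
$$ j_l^*: H^0(\cM(\GG),\cL_\GG^l)\lra [V_{3l}\otimes V_l]_0 .$$
The subscript stands for the invariants of $J[2]$. The main theorem of Gr\'egoire and Pauly \cite{GP} says that $j_1^*$ is an isomorphism. We determine how much of this remains true at higher level.

\bigskip
\noindent
{\bf Theorem I.} On every smooth curve of genus $g\ge 2$, the map $j_l^*$ is injective if and only if $l\le 2$, and it is surjective if and only if $l=1$.

\bigskip

At level two we can also say which sections extend. For this we use both connected components of $\cM(\SO_4)$. Call a section $u$ of the pull-back of $\cL_\GG^l$ to $\cM(\SO_4)$ \emph{constant on fibres} if, for any two $\SO_4$-bundles $P$ and $P'$, every isomorphism between their associated $\GG$-bundles carries $u(P)$ to $u(P')$. A section coming from $\cM(\GG)$ clearly has this property.

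\bigskip
\noindent
{\bf Theorem II.} On every smooth curve of genus $g\ge 2$, the restriction map
$$ H^0(\cM(\GG),\cL_\GG^2)\lra H^0(\cM(\SO_4),\cL_\GG^2)$$
is an isomorphism onto the space of sections which are constant on fibres.

\bigskip

The morphism $i:\cM(\SL_3)\to\cM(\GG)$, also studied in \cite{GP}, does not enlarge the range of Theorem I.

\bigskip
\noindent
{\bf Corollary.} The $\GG$-theta functions of level $l$ are determined by their pull-backs under $i$ and $j$ together if and only if $l\le 2$.

\bigskip

The proof in \cite{GP} treats a general curve first and reaches the others through the WZW connection, by a theorem of Belkale \cite{Be}. This needs a conformal embedding, which is available only at level one. We use instead the theta function of $\EE_8$. Boysal and Pauly \cite{BP} introduced the idea of deriving dualities from its pull-backs, and Mukhopadhyay \cite{Mu} applied it to $\GG$ and $\mathrm{F}_4$ at level one. Here it identifies the map of Theorem II with the transpose of the multiplication
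$$[V_6\otimes V_1\otimes V_1]_0\lra [V_7\otimes V_1]_0 ,$$
and the Weyl group of $\GG$ accounts for the Koszul relations in the kernel. The failure of injectivity at level three comes from theta functions for $\EE_6$.

\bigskip

The facts that we need about the multiplication of $\SL_2$-theta functions follow, for a general curve, from the work of Abe \cite{A} and Manon \cite{Ma}, who argue by degeneration. We need them on every curve, so we include a proof.

\bigskip

Section 2 contains the preliminaries, section 3 deals with the multiplication maps, and the theorems are proved in section 4.

\section{Moduli stacks and Verlinde spaces}

We trivialize each $\cL_G$ at the trivial bundle. This fixes the identifications between pull-backs of these line bundles, and conjugate homomorphisms then induce the same map on sections. The letter $\kappa$ always denotes a theta-characteristic, and $K$ is the canonical bundle. Every curve has a $\kappa$ with $h^0(\kappa)=0$.

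\subsection{The subgroup $\SO_4$}

The group $\SO_4$ is the centralizer of an involution $z\in\GG$, and $\SO_4/\langle z\rangle=\SO_3\times\SO_3$. Let $F,F'$ be the standard representations of the two factors of $\SL_2\times\SL_2$. We use the same letter for a representation and for the associated vector bundle. The irreducible $\GG$-modules of dimension $7$, $14$ and $27$ satisfy
\begin{equation}\label{branch}
\begin{gathered}
R_7=S^2F\oplus (F\otimes F'),\qquad R_{27}\oplus\CC=S^2R_7,\\
R_{14}=S^2F\oplus S^2F'\oplus (S^3F\otimes F').
\end{gathered}
\end{equation}
A pair of $\SO_3$-bundles lifts to $\SO_4$ if and only if their classes $w_2$ are equal. The common value distinguishes the two components $\cM^\pm(\SO_4)$, and $\cM^+(\SO_4)$ is the image of $\cM(\SL_2)^2$. For an $\SO_3$-bundle $Q$ we have \cite{Se}
\begin{equation}\label{parity}
w_2(Q)\equiv h^0(Q\otimes\kappa)+h^0(\kappa)\pmod 2 .
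\end{equation}

\subsection{Verlinde spaces for $\SL_2$}

By \cite{B1} there are bases
$$V_2=\bigoplus_{\kappa\ \mathrm{even}}\CC d_\kappa,\qquad V_1\otimes V_1=\bigoplus_\kappa\CC\xi_\kappa,\qquad \Sym^2V_1=\bigoplus_{\kappa\ \mathrm{even}}\CC\xi_\kappa ,$$
where $d_\kappa^2$ and $\xi_\kappa^2$ are the determinant sections of $S^2E\otimes\kappa$ and $E\otimes E'\otimes\kappa$. The Mumford group acts on $d_\kappa$ and on $\xi_\kappa$ through the same character $\chi_\kappa$. Twisting $\kappa$ by $\eta\in J[2]$ multiplies $\chi_\kappa$ by the Weil pairing with $\eta$. In a level divisible by $4$ we get a linear action of $J[2]$, for which $\chi_\kappa^2$ is trivial. For such a module $X$ we denote by $X_0^*$ the space of invariant linear forms on $X$.

Put $U=H^0(\cM(\SO_4),\cL_\GG^2)$.

\begin{lem}\label{dim}
We have
\begin{gather*}
\dim H^0(\cM(\GG),\cL_\GG^2)=\dim[V_7\otimes V_1]_0,\\
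\dim U\le\dim V_6=\dim[V_6\otimes V_1\otimes V_1]_0.
\end{gather*}
\end{lem}

\begin{proof}
We use the Verlinde formula (\cite{B2} Corollary 9.8). The weights of $\GG$ at level two are $0,\varpi_1,2\varpi_1,\varpi_2$. For these, the product $\prod_{\alpha>0}2\sin\frac{\pi(\alpha,\lambda+\rho)}{6}$ equals $4\sqrt3\sin\frac{a\pi}{9}$ with $a=1,4,3,2$ respectively. So the first dimension is
$$\sum_{a=1}^4\left(\frac{108}{48\sin^2(a\pi/9)}\right)^{g-1}=2^{-g}\dim V_7 .$$
This is $\dim[V_7\otimes V_1]_0$ by the representation theory of the Heisenberg group, as in \cite{GP} Lemma 2.4.

For even $k$ let $V'_k$ be the space of level $k$ for rank two bundles with fixed determinant of odd degree. The dimensions $v_k$ and $v'_k$ of $V_k$ and $V'_k$ are
$$\Big(\frac{k+2}{2}\Big)^{g-1}\sum_{a=1}^{k+1}(\pm1)^{a+1}\Big(\sin\frac{a\pi}{k+2}\Big)^{2-2g},$$
with the minus sign for $v'_k$ \cite{T}. On both spaces a lift of finite order of a non-zero element of $J[2]$ has trace of absolute value $(\frac{k+2}{2})^{g-1}$ \cite{AM}. The summands of $U$ given by the two components embed into eigenspaces of $J[2]$ in $V_6\otimes V_2$ and in $V'_6\otimes V'_2$. Hence
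$$4^g\dim U\le v_6v_2+v'_6v'_2+2(4^g-1)8^{g-1}.$$
Now $v_2+v'_2=4^g$, $v'_2=2^{g-1}(2^g-1)$ and $v_6-v'_6=2\cdot4^{g-1}(2^g+1)$, so the right-hand side is $4^gv_6$. The last equality holds because each character of level two occurs once in $V_1\otimes V_1$.
\end{proof}

The next statement is proved in section 3.

\begin{prop}\label{mult}
On every smooth curve the following hold.
\begin{enumerate}
\item[(i)] $V_r=V_2\cdot V_1^{r-2}$ for all $r\ge2$.
\item[(ii)] The kernel of the multiplication $V_6\otimes V_1\to V_7$ is spanned by the tensors $va\otimes b-vb\otimes a$ with $v\in V_5$ and $a,b\in V_1$.
\end{enumerate}
\end{prop}

\subsection{The theta function of $\EE_8$}

The space $H^0(\cM(\EE_8),\cL_{\EE_8})$ is spanned by one section $\delta$. By \cite{BP} Theorem 1, its pull-back under $\Spin_{16}\to\EE_8$ is non-zero on every curve. Let $Q$ be the vector representation of $\Spin_{16}$, and let $\zeta$ generate its kernel. The Pfaffian section $s_\kappa$ of $\cL_{\Spin_{16}}$ is a square root of the determinant section of $Q\otimes\kappa$ \cite{LS}.

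\begin{lem}\label{pfaff}
Each $s_\kappa$ is a linear combination of the translates of the pull-back of $\delta$ by the group $H^1(C,\langle\zeta\rangle)=J[2]$.
\end{lem}

\begin{proof}
Restrict to the bundles $Q=(E\otimes E')\oplus Q'$, where $Q'$ is a fixed sum of six general line bundles of degree zero and their inverses. Then $s_\kappa$ becomes a non-zero multiple of $\xi_\kappa$. So the $s_\kappa$, whose divisors are invariant, are eigenvectors with distinct characters. They form a basis, since the space has dimension $4^g$.

The divisor of the pull-back of $\delta$ is invariant under twisting by the kernel of $\Spin_{16}\to\EE_8$. This twisting tensors $Q$ with the elements of $J[2]$, so it permutes the lines $\CC s_\kappa$ transitively. Thus every $s_\kappa$ occurs with a non-zero coefficient, and we project onto an eigenspace.
\end{proof}

\subsection{Three homomorphisms to $\EE_8$}

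By Dynkin's classification (\cite{D}, see also \cite{LiS} section 10), $\fe_7$ contains $\fg_2\oplus\fsl_2$. If $E$ is the standard module of this $\fsl_2$, then
\begin{align*}
\fe_7&=R_{14}\oplus S^2E\oplus (R_{27}\otimes S^2E)\oplus (R_7\otimes S^4E),\\
\CC^{56}&=(R_7\otimes S^3E)\oplus (R_{14}\otimes E).
\end{align*}
Since $\fe_8=\fe_7\oplus S^2E'\oplus(\CC^{56}\otimes E')$ for a further $\SL_2$, of Dynkin index one, we obtain
$$\phi:\GG\times\SL_2^2\lra\EE_8 .$$
The traces of $z$ on $R_7,R_{14},R_{27}$ are $-1,-2,3$, so its trace on $\fe_8$ is $-8$. The centralizer of $\phi(z)$ therefore has dimension $120$ and is the image of $\Spin_{16}$. The restriction of $\phi$ to $\SL_2^2\times\SL_2^2$ lifts to $\Spin_{16}$.

\begin{lem}\label{vector}
For this lift, $Q=(S^2F\otimes S^2E)\oplus S^2F'\oplus (E\otimes E')$.
\end{lem}

\begin{proof}
The last factor has index one, so $Q=(X\otimes E')\oplus Q'$, where $X$ and $Q'$ are modules for the other three factors and $\dim X=2$. We compare the multiplicity spaces of $E'$ in $\Lambda^2Q=\fe_8^z$. By \eqref{branch},
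$$X\otimes Q'=(\CC^{56})^z=E\otimes\big((S^2F\otimes S^2E)\oplus S^2F'\big).$$
This character is not divisible by the character of $F$, of $F'$ or of the trivial module $\CC^2$. Hence $X=E$, and we cancel it.
\end{proof}

The lift sends both $(-1,1)$ and $(1,-1)$ in the first two factors to $\zeta$. So it descends to $\SO_4$ and sends $z$ to $\zeta$. Separating the two occurrences of $E$, we get
$$\phi':\SO_4\times\SL_2^3\lra\Spin_{16}\lra\EE_8,$$
with $Q=(S^2F\otimes S^2E_0)\oplus S^2F'\oplus (E_3\otimes E_4)$. It agrees with $\phi$ when $E_0=E_3=E$ and $E_4=E'$.

Let $T\subset\SO_4$ be a maximal torus, and let $Z\subset N_\GG(T)$ be the subgroup acting on $T$ by $\pm1$. It lies in $\SO_4$, and $Z/\langle z\rangle$ is the group of pairs in $\mathrm{O}_2\times\mathrm{O}_2$ with equal determinant $\epsilon$. As $Z$-modules, $S^2F=\epsilon\oplus Y$ and $S^2F'=\epsilon\oplus Y'$. The modules $Y,Y',\epsilon,\CC$ occur in $Q$ with multiplicities $3,1,4,4$. Since $z\in Z$, it follows that
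$$\fe_8^Z=\fso_3\oplus\fso_4\oplus\fso_4=\fsl_2^{\oplus5}.$$
This gives $\phi'':Z\times\SL_2^5\to\Spin_{16}\to\EE_8$, with
\begin{equation}\label{QZ}
Q=(Y\otimes S^2E_0)\oplus Y'\oplus(\epsilon\otimes E_1\otimes E_2)\oplus (E_3\otimes E_4).
\end{equation}
It agrees with $\phi'$ when $E_0=E_1=E_2$.

\begin{lem}\label{weyl}
Let $w\in N_\GG(T)$ have order three modulo $T$. Conjugation by $\phi(w)$ fixes the factors $0$ and $4$ of $\fe_8^Z$ and permutes the factors $1,2,3$ cyclically.
\end{lem}

\begin{proof}
As $w$ normalizes $Z$, it acts on $\fe_8^Z$, with order dividing three. It fixes pointwise the factor $4$ and the diagonal of the other four factors, so it acts by a permutation of coordinates. It preserves the ideal $\fsl_3$ of $\fe_8^T=\mathfrak{gl}_3\oplus\mathfrak{gl}_1\oplus\fso_8$, hence the factor $0$. If the permutation were trivial, the factor $3$ would commute with $\SO_4$ and with $w$, hence with $\GG$. But $\fe_8^{\GG}=S^2E\oplus S^2E'$ does not contain that factor.
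\end{proof}

\section{Multiplication maps for $\SL_2$}

In this section we prove Proposition \ref{mult}. We span $V_r$ by sections attached to graphs, and then move the point attached to one edge at a time.

\subsection{Sections attached to graphs}

Let $n\geq 0$ be even, let $M\in\Pic^{g-1+n/2}(C)$, and let $x_1,\dots,x_n\in C$. For a general $\SL_2$-bundle $E$ we have $H^1(E\otimes M)=0$, and antisymmetrized evaluation defines
$$\omega_M(x_1,\dots,x_n):\det\RG(E\otimes M)=\Lambda^nH^0(E\otimes M)\lra\bigotimes_a(E\otimes M)_{x_a}.$$
This map is given by the maximal minors of a two-term complex representing $\RG(E\otimes M)$, so it is regular for all $(E,M,x)$. Taking a basis in which all but two sections vanish at $p$, we find
\begin{equation}\label{slater}
\omega_M(p,p,x_3,\dots,x_n)=\pm\,\mathrm{vol}\otimes\omega_{M(-p)}(x_3,\dots,x_n).
\end{equation}
Here $\mathrm{vol}\in\Lambda^2E_p$ is the volume element, and $M(-p)$ maps to $M$ by the inclusion.

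A \emph{graph} $\Gamma$ has vertices $1,\dots,r$, no loops, and even valences $n_i$. Multiple edges are allowed. Attach a point $x_e\in C$ to each edge and a bundle $M_i\in\Pic^{g-1+n_i/2}(C)$ to each vertex. Let $C^\Gamma$ and $\Pi_\Gamma$ be the spaces of these two choices. Multiply the $\omega_{M_i}((x_e)_{e\ni i})$, and contract the two copies of each $E_{x_e}$ by the determinant. After choosing orderings, which affect only signs, we get
$$\theta_\Gamma\in V_r\otimes H^0(\Pi_\Gamma\times C^\Gamma,\cN_\Gamma),\qquad \cN_\Gamma=\bigotimes_i\Big(\det\RG(M_i)^{-2}\otimes\bigotimes_{e\ni i}M_{i,x_e}\Big).$$

Two distinct edges are \emph{adjacent} if they share exactly one vertex, \emph{parallel} if they share two, and \emph{neighbours} in either case. For neighbours $a=ij$ and $b=ik$, let $\Gamma/ab$ be obtained by replacing them with one edge $jk$ if $j\ne k$, and by deleting them if $j=k$. On the diagonal $\Delta_{ab}=\{x_a=x_b\}$, formula \eqref{slater} gives
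\begin{equation}\label{coll}
\theta_\Gamma|_{\Delta_{ab}}=c_{ab}\,\theta_{\Gamma/ab}.
\end{equation}
On the right the new edge, if there is one, carries the point $x_a$, and the bundle at each common vertex of $a$ and $b$ is twisted by $-x_a$. The factor $c_{ab}$ is a map of line bundles. For each common vertex and each further edge $e$ at that vertex it acquires a simple zero along $x_e=x_a$, and it has no other zeros. By induction on the number of edges, $\theta_\Gamma\neq0$.

A \emph{system} is a family of sections $f_\Gamma\in H^0(\cN_\Gamma)$ which transform like the $\theta_\Gamma$ under renumbering of the edges and satisfy \eqref{coll}. Since $\theta_\Gamma\ne0$, a linear identity between multiples of a single $f_\Gamma$ holds as soon as it holds for $\theta_\Gamma$. We call this \emph{comparison with $\theta$}.

\begin{lem}\label{system}
The map $\psi\mapsto(\psi(\theta_\Gamma))_\Gamma$ is a bijection from $V_r^*$ to the space of systems.
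\end{lem}

\begin{proof}
For a bundle $W$ of rank $r$ and degree $r(g-1)$, let $\theta_W\in V_r$ be the determinant section of $E\otimes W$. We use strange duality \cite{MO}: on every curve, $\psi\mapsto(W\mapsto\psi(\theta_W))$ identifies $V_r^*$ with the space of sections of $\det\RG(W)^{-2}$ over the moduli of semistable $W$.

Fix $d\gg0$ and put $n=rd$. Let $\mathcal Y$ be the smooth irreducible stack of subsheaves $W\subset\bigoplus_{i=1}^rM_i$ of colength $n$, where the $M_i$ are line bundles of degree $g-1+d$. Its fibre over a semistable $W$ is an open subset of a product of projective bundles $\PP\mathrm{Hom}(W,M_i)$ over Picard varieties. For large $d$ the complement, where $W\to\bigoplus M_i$ is nowhere invertible, has codimension at least two. So every section of $\det\RG(W)^{-2}$ on $\mathcal Y$ descends to the semistable $W$, and equals $\psi(\theta_W)$ for a unique $\psi$.

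A general point of $\mathcal Y$ is given by distinct points $x_1,\dots,x_n$ and linear forms $u_a=(u_{ai})_i$ on $\bigoplus_iM_{i,x_a}$. There $\theta_W$ is the determinant of
$$\bigoplus_iH^0(E\otimes M_i)\lra\bigoplus_aE_{x_a},$$
which is quadratic in each $u_a$. By Laplace expansion and \eqref{slater}, the coefficient of $\prod_au_{a,i(a)}u_{a,j(a)}$ is a multiple of some $\theta_\Gamma$. An index $a$ with $i(a)\ne j(a)$ gives an edge with point $x_a$, and an index with $i(a)=j(a)=i$ twists $M_i$ by $-x_a$. The multiplier is regular, and it is invertible when the $x_a$ are distinct. Hence the $\theta_\Gamma$ with valences at most $2d$ span $V_r$. This proves injectivity.

Given a system, replace $\theta_\Gamma$ by $f_\Gamma$ in this expansion. The result $f$ is regular and symmetric in the pairs $(x_a,u_a)$. We claim that it vanishes when $(x_1,u_1)=(x_2,u_2)=(x,u)$. Fix a monomial in the other $u_a$ and consider the coefficient of a quartic monomial in $u$. If an index is repeated, all its terms are multiples of a single $f_\Gamma$ by \eqref{coll}, and it vanishes by comparison with $\theta$.

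For distinct indices $i,j,k,l$ the coefficient is the Pl\"ucker combination of the three graphs containing the pairs of edges $(ij,kl)$, $(ik,jl)$, $(il,jk)$. Let $\Gamma^+$ contain instead the three edges $ij,ik,il$, with points $y_j,y_k,y_l$. By \eqref{coll}, $f_{\Gamma^+}$ vanishes where $y_j=y_k=y_l$, and its three partial derivatives there are non-zero multiples of our three terms. These derivatives have sum zero. The same computation for $\omega_{M_i}$ gives a relation with the same coefficients between the three pairings on $E_x^{\otimes4}$, and the only such relation is Pl\"ucker's. This proves the claim.

Now $f$ is a rational section of $\det\RG(W)^{-2}$ on $\mathcal Y$, regular where the $x_a$ are distinct. At a general point of the remaining divisor, two points $x_1,x_2$ collide and the quotient $\mathcal Q=\bigoplus M_i/W$ is cyclic. The comparison map $\det H^0(\mathcal Q)\to\bigotimes_a\mathcal Q|_{x_a}$ vanishes there like $x_1-x_2$. So $f$ is regular on $\mathcal Y$ if its expansion is divisible by $(x_1-x_2)^2$, and this follows from the claim and the symmetry. Therefore $f=\psi(\theta_W)$. Comparing coefficients gives $f_\Gamma=\psi(\theta_\Gamma)$ for all graphs with valences at most $2d$. As these $\theta_\Gamma$ span $V_r$, the form $\psi$ does not depend on $d$.
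\end{proof}

\subsection{Moving one point}

The direct image $\cB_\Gamma$ of $\cN_\Gamma$ on $C^\Gamma$ is a vector bundle, and we regard $f_\Gamma$ as a section of it. For an edge $e$, let $C_e\subset C^\Gamma$ be a curve on which only $x_e$ varies. Let $S_e$ and $P_e$ be the sums of the points of the edges adjacent and parallel to $e$, respectively. The number $m_e=\deg S_e$ is even.

\begin{lem}\label{split}
On every curve $C_e$, the bundle $\cB_\Gamma$ is a direct sum of square roots of $K(S_e+2P_e)$.
\end{lem}

\begin{proof}
Let $e=ij$, and let $A\in J$ act on $\Pi_\Gamma$ by tensoring both $M_i$ and $M_j$ with $A$. For such a square root $N$, let $\Theta_N\subset\Pi_\Gamma\times C_e$ be the pull-back of the theta divisor of $\Pic^{g-1}(C)$ under $(M,x_e)\mapsto M_iM_jN^{-1}(-x_e)$.

On $\{M\}\times C_e$ the bundles $\cN_\Gamma$ and $\cO(\Theta_N)$ restrict to $M_iM_j$ and $M_iM_jN^{-1}$. On a $J$-orbit each of them is the bundle of a sum of four divisors $\{A\mid h^0(L_sA)>0\}$, where $\deg L_s=g-1$ and
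$$L_1L_2L_3L_4=M_i^2M_j^2(-2x_e-S_e-2P_e).$$
So they agree on the orbit by the theorem of the square. Thus $\cN_\Gamma(-\Theta_N)=\mathcal T_N\boxtimes N$, with $\mathcal T_N$ coming from $\Pi_\Gamma/J$.

On each orbit the $4^g$ divisors $\Theta_N$ are the pull-backs, under multiplication by $2$, of the translates of a theta divisor by $J[2]$. They therefore give a basis of sections. The direct image of $\cN_\Gamma$ on $(\Pi_\Gamma/J)\times C_e$ is thus $\bigoplus_N\mathcal T_N\boxtimes N$.
\end{proof}

\begin{lem}\label{roots}
Let $k_1,\dots,k_m$ be integers with $k_1$ odd and with even sum $k\le0$.
\begin{enumerate}
\item[(a)] For any $x_m$ and general $x_1,\dots,x_{m-1}$, no square root of $K(\sum k_ax_a)$ has a non-zero section.
\item[(b)] If $m\ge4$ and all $k_a=-1$, this holds outside a subset of codimension at least two in $C^m$.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs $(x,N)$, with $N$ a square root, form an \'etale $J[2]$-cover $X\to C^m$. Choose $\kappa$ with $h^0(\kappa)=0$. Since $k_1$ is odd, the cover is connected, even after fixing $x_m$. It contains the point where all $x_a=x_m$ and $N=\kappa(\frac k2x_m)$. Semicontinuity gives (a).

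For (b), a non-trivial local system $\chi$ of rank one on $C$ has cohomology only in degree one. So $H^2(C^m,\chi^{\boxtimes m})=0$, and $H^2(X,\QQ)=H^2(C^m,\QQ)$. Let $D$ be the divisorial part of the locus $h^0(N)>0$. It is symmetric, so its class is $\lambda\sum_a[\mathrm{pt}]_a+\sum_{a<b}\gamma_{ab}$ for a single $\gamma\in H^1(C)\otimes H^1(C)$. It misses the image of
$$C^{m/2}\lra X,\qquad y\longmapsto\big(y_1,y_1,y_2,y_2,\dots;\ \kappa(-\textstyle\sum y_b)\big).$$
The pull-back of its class has component $4\gamma$ on the first two factors. Hence $\gamma=0$, then $\lambda=0$, and $D$ is empty.
\end{proof}

\begin{cor}\label{unique}
Suppose $m_e>0$, and let $I$ be a set of neighbours of $e$ which omits at most $m_e/2$ of them. Suppose that the points of the neighbours are general, except that two omitted ones may coincide. Then a section of $\cB_\Gamma|_{C_e}$ vanishing at all $x_a$ with $a\in I$ is zero.
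\end{cor}

\begin{proof}
The divisor $S_e+2P_e-2\sum_{a\in I}x_a$ has degree at most zero and has an odd coefficient. Apply Lemmas \ref{split} and \ref{roots}(a).
\end{proof}

\subsection{Proof of Proposition \ref{mult}(i)}

Suppose that $\psi\neq0$ kills $V_2\cdot V_1^{r-2}$, and put $f_\Gamma=\psi(\theta_\Gamma)$. Let $n$ be the least number of edges of a graph with $f_\Gamma\ne0$. By \eqref{coll} and Corollary \ref{unique}, $f$ vanishes for every graph with $n$ edges which has two adjacent edges.

Take $\Gamma$ with $n$ edges and $f_\Gamma\ne0$. Its components have at most two vertices. At least two components have edges, since otherwise $\theta_\Gamma$ takes values in $V_2\cdot V_1^{r-2}$. Say these are $\{1,2\}$ and $\{3,4\}$. Each has at least two edges.

Form $\Gamma^+$ by replacing one edge $12$ with $e=13$ and $e'=32$. For every neighbour $a\ne e'$ of $e$, the graph $\Gamma^+/ea$ has $n$ edges, and in it $e'$ is adjacent to an edge $34$. So $f_{\Gamma^+}$ vanishes on $\Delta_{ea}$. Corollary \ref{unique} gives $f_{\Gamma^+}=0$. Restricting to $\Delta_{ee'}$ we get $f_\Gamma=0$, a contradiction.

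\subsection{Proof of Proposition \ref{mult}(ii)}

Let $\cA=\Sym(V_1\oplus V_2)$, graded by the level, and let $\fa$ be the kernel of the surjection $\cA\to\bigoplus_rV_r$. For a general curve the following bound is Manon's \cite{Ma}.

\begin{lem}\label{relations}
The ideal $\fa$ is generated in degrees at most $4$.
\end{lem}

\begin{proof}
Let $r\ge5$, and let $\psi$ be a linear form on the degree $r$ part of $\cA/(\fa_{<r})$. We must show that it factors through $V_r$. For a disconnected graph, multiply the sections $\theta$ of its components in $\cA/(\fa_{<r})$ and apply $\psi$. This defines $f_\Gamma$ for disconnected graphs, compatibly with \eqref{coll}. Such products span the degree $r$ part. By Lemma \ref{system} it is therefore enough to extend this family to a system.

We use induction on the number of edges. Let $\Gamma$ be connected, so that $m_e>0$ for every edge. We seek a section $f$ which restricts to $f_{ab}=c_{ab}f_{\Gamma/ab}$ on $\Delta_{ab}$ for all neighbours $a,b$. It is unique by Corollary \ref{unique}, so it will be compatible with renumbering. For four distinct edges, $f_{ab}$ and $f_{cd}$ agree on $\Delta_{ab}\cap\Delta_{cd}$, by comparison with $\theta$.

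Choose two edges $e,e'$ without a common vertex if this is possible. Otherwise all edges pass through one vertex and have even multiplicity. In that case we take $e,e'$ parallel, and then $m_e\ge6$.

\medskip
\noindent
{\em Step 1: a rational solution.} Fix general points on the other edges. They determine a surface $\Sigma=C_e\times C_{e'}$. Let $D\subset\Sigma$ be the union of the diagonals of $e$ and of $e'$ with their neighbours. We check that the prescribed values glue to a section on $D$.

At a node $(x_a,x_b)$ with $a\ne b$ this was just noted. If $e,e'$ are disjoint and $a$ is a neighbour of both, then $e,a,e'$ is a path. Both orders of contraction give the same graph, so the values agree at $(x_a,x_a)$.

If $e,e'$ are parallel, $(x_a,x_a)$ is an ordinary triple point of $D$, at which all three prescribed values vanish. It remains to check one linear relation between their derivatives. When $a$ is parallel to $e$, the derivatives vanish. When $a$ is adjacent to $e$, they are all multiples of the same value of $f_{\Gamma/ee'}$ by \eqref{coll}, and the relation holds by comparison with $\theta$.

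By Lemma \ref{split}, the bundle $\cB_\Gamma|_\Sigma(-D)$ is a sum of square roots of $K(-S_e)$ on every curve $C_e\subset\Sigma$, and of $K(-S_{e'})$ on every $C_{e'}\subset\Sigma$. The divisors $S_e$ and $S_{e'}$ are fixed, and these roots have no sections. The multiplicity of a root $N$ along $C_e$ is upper semicontinuous, and the sum of the multiplicities is constant, so each is constant. Hence
$$\cB_\Gamma|_\Sigma(-D)=\bigoplus_NN\boxtimes\mathcal E_N,\qquad H^0(N)=H^0(\mathcal E_N)=0 .$$
Its $H^0$ and $H^1$ vanish by the K\"unneth formula, so the section on $D$ extends uniquely to $\Sigma$. Letting the other points vary, we obtain a rational section $f$ whose polar divisor does not depend on $x_e$ or $x_{e'}$.

\medskip
\noindent
{\em Step 2: regularity and the other diagonals.} Let $B\subset C^\Gamma$ be a prime divisor which does not depend on $x_e$ or $x_{e'}$. We claim that the following holds at a general point of $B$, after possibly exchanging $e$ and $e'$. There is a set $I$ of neighbours of $e$, with distinct points, such that no non-zero section of $\cB_\Gamma|_{C_e}$ vanishes at all these points. Moreover $a,b\notin I$ if $B=\{x_a=x_b\}$.

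If $m_e\ge4$, use Corollary \ref{unique} when $B$ is a diagonal. Otherwise take all the neighbours and use Lemma \ref{roots}(b).

There remains the case $m_e=m_{e'}=2$. Then $e$ and $e'$ have at most one common neighbour, since otherwise their four vertices would form a component. If $B=\{x_a=x_b\}$, one of $e,e'$ has at most one of $a,b$ as a neighbour, and Corollary \ref{unique} applies to it. If $B$ is not a diagonal, then either the two points of $S_e$ or of $S_{e'}$ are general on $B$, or $B$ is defined by fixing the point of the common neighbour. In both cases we take all the neighbours and use Lemma \ref{roots}(a). The claim is proved.

If $f$ had a pole along $B$, its leading coefficient would vanish at $x_e=x_c$ for all $c\in I$, because $f_{ec}$ is regular. This contradicts the claim, so $f$ is regular. Finally let $a,b\notin\{e,e'\}$ be neighbours. On $\Delta_{ab}$ the difference $f-f_{ab}$ vanishes at $x_e=x_c$ for all $c\in I$, so it is zero.
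\end{proof}

By the lemma, $\fa_7=\cA_5\fa_2+\cA_4\fa_3+\cA_3\fa_4$. Every element of $\cA$ of odd degree lies in $V_1\cA$, and $\cA_4=V_1\cA_3+\fa_4$ by part (i). It follows that $\fa_7=V_1\fa_6$. So any element of the kernel of $V_6\otimes V_1\to V_7$ lifts to the kernel of $\cA_6\otimes V_1\to\cA_7$. That kernel is spanned by Koszul relations, since $\cA$ is free over $\Sym V_1$. This proves (ii).

\section{Proof of the Main Theorems}

\subsection{Two dualities at level two}

The levels of the pull-backs of $\cL_{\EE_8}$ under $\phi,\phi',\phi''$ are half the Dynkin indices of $Q$. In particular $\GG$ has level two, since $F$ and $F'$ have levels $6$ and $2$. Pulling back $\delta$ we obtain
$$\delta_\phi\in H^0(\cM(\GG),\cL_\GG^2)\otimes V_7\otimes V_1,\qquad \delta'\in U\otimes V_6\otimes V_1\otimes V_1,$$
and, for each $Z$-bundle $t$, an element $\delta''(t)\in(\cL_\GG^2)_t\otimes V_4\otimes V_1^{\otimes4}$. Consider the multiplication maps
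\begin{gather*}
V_4\otimes V_1^{\otimes4}\xrightarrow{\ \mu'\ }V_6\otimes V_1\otimes V_1\xrightarrow{\ \mu\ }V_7\otimes V_1,\\
v\otimes a\otimes b\otimes c\otimes d\longmapsto vab\otimes c\otimes d\longmapsto vabc\otimes d .
\end{gather*}
They are $J[2]$-equivariant, and surjective by Proposition \ref{mult}(i). By construction $\delta'(t)=\mu'\delta''(t)$, and $\delta_\phi$ restricts to $\mu\delta'$ on $\cM(\SO_4)$.

Since $V_4=V_2\cdot V_2$, the space $V_4\otimes V_1^{\otimes4}$ is spanned by the eigenvectors
\begin{equation}\label{tensor}
d_{\kappa_1}d_{\kappa_2}\otimes\xi_{\kappa_3}\otimes\xi_{\kappa_4},\qquad \kappa_1,\kappa_2\ \text{even}.
\end{equation}
Such a tensor is invariant exactly when $\kappa_1\kappa_2=\kappa_3\kappa_4$.

\begin{lem}\label{span}
Each invariant tensor \eqref{tensor} is a linear combination of values $\delta''(t)$. If $\kappa_3$ and $\kappa_4$ are even, the bundles $t$ can be taken over $\cM^+(\SO_4)$.
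\end{lem}

\begin{proof}
Put $\kappa=\kappa_4$ and $\eta=\kappa_3\kappa^{-1}$. The orthogonal bundle $Y=(\kappa_1\oplus\kappa_2)\otimes\kappa^{-1}$ has determinant $\eta$. Choose an orthogonal bundle $Y'$ of rank two and determinant $\eta$ with $h^0(Y'\otimes\kappa)=0$. For trivial $\eta$ take $A\oplus A^{-1}$ with $A\in J$ general. Otherwise let $\pi$ be the double cover defined by $\eta$, and take $Y'\otimes\kappa=\pi_*L$, where $L$ has norm $K$ and no sections \cite{Mum}.

By \eqref{parity}, both $\eta\oplus Y$ and $\eta\oplus Y'$ have $w_2\equiv h^0(\kappa_3)+h^0(\kappa_4)$. So $(Y,Y')$ lifts to a $Z$-bundle $t$, lying over the component given by this parity. By \eqref{QZ}, the pull-back of $s_\kappa$ to $\{t\}\times\cM(\SL_2)^5$ is a non-zero multiple of \eqref{tensor}, as one sees on squaring. By Lemma \ref{pfaff}, it is a linear combination of the values of $\delta''$ at the twists of $t$ by $H^1(C,\langle z\rangle)$. These twists lie over the same component.
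\end{proof}

\begin{prop}\label{dual}
The maps
\begin{align*}
\Phi&:[V_7\otimes V_1]_0^*\lra H^0(\cM(\GG),\cL_\GG^2), &\lambda&\longmapsto\lambda(\delta_\phi),\\
\Psi&:[V_6\otimes V_1\otimes V_1]_0^*\lra U, &\nu&\longmapsto\nu(\delta')
\end{align*}
are isomorphisms, and $\Phi(\lambda)$ restricts to $\Psi(\lambda\circ\mu)$ on $\cM(\SO_4)$.
\end{prop}

\begin{proof}
The last assertion holds by construction. If $\Psi(\nu)=0$, the invariant form $\nu\circ\mu'$ kills every $\delta''(t)$, so it is zero by Lemma \ref{span}. Thus $\Psi$ is injective. As $\mu$ is surjective, $\Phi$ is injective too. Both are bijective by Lemma \ref{dim}.
\end{proof}

\subsection{Theorem I}

The case $l=1$ is \cite{GP} Theorem I. Three statements remain.

\bigskip
\noindent
{\em Injectivity at level two.} Suppose $j_2^*\Phi(\lambda)=0$. Then $\Psi(\lambda\circ\mu)$ vanishes on $\cM^+(\SO_4)$. By Lemma \ref{span}, the invariant form $\lambda\circ\mu\circ\mu'$ kills all tensors \eqref{tensor} with four even theta-characteristics. Their images under $\mu'$ span $V_6\otimes\Sym^2V_1$. For $v\in V_5$ and $a,b\in V_1$ we have
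$$va^2\otimes b=\mu\big(va\otimes(a\otimes b+b\otimes a)-vb\otimes a\otimes a\big).$$
These tensors span $V_7\otimes V_1$ by Proposition \ref{mult}(i). Hence $\lambda=0$.

\bigskip
\noindent
{\em Failure of surjectivity for $l\ge2$.} Choose $\kappa$ with $h^0(\kappa)=0$ and put
$$u=(d_\kappa^{\,l+1}\otimes d_\kappa)\cdot\xi_\kappa^{\,l-2}\in[V_{3l}\otimes V_l]_0 .$$
A pair $F=A\oplus A^{-1}$, $F'=B\oplus B^{-1}$ with $A,B\in J$ gives the $T$-bundle
$$(L_1,L_2,L_3)=(A^2,\ A^{-1}B,\ A^{-1}B^{-1}),$$
whose rank seven bundle is $\cO\oplus\bigoplus_s(L_s\oplus L_s^{-1})$. Every triple in $J^3$ with trivial product arises in this way. Permuting the $L_s$ does not change the $\GG$-bundle.

The section $u$ is non-zero at such a pair if none of the $\kappa L_s$ and $\kappa L_2L_3^{-1}$ is effective. It vanishes if $\kappa L_2L_3^{-1}=\kappa B^2$ is effective. Take $B$ with $\kappa B^2$ effective and $A$ general. Then $u$ vanishes for $(L_1,L_2,L_3)$ but not for $(L_2,L_1,L_3)$, because $L_1L_3^{-1}=A^3B$. So $u$ is not in the image of $j_l^*$.

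\bigskip
\noindent
{\em Failure of injectivity for $l\ge3$.} We may multiply by non-zero sections of level one, so it suffices to treat $l=3$. The simply connected group $\EE_6$ is the stabilizer of a cubic form $c$ on $\CC^{27}$ \cite{SV}. There is an embedding $\iota:\GG\to\EE_6$ of Dynkin index $3$ for which $\CC^{27}=R_{27}$ and $\fe_6=\fg_2\oplus R_{64}$, with $R_{64}$ irreducible \cite{D}. It is conformal, both central charges being $6$. Let $\sigma$ be the outer involution of $\EE_6$ with fixed group $\mathrm{F}_4$, and put
$$D=\iota^*-(\sigma\iota)^*:H^0(\cM(\EE_6),\cL_{\EE_6})\lra H^0(\cM(\GG),\cL_\GG^3).$$
The next two lemmas finish the proof of Theorem I. They also prove the Corollary.

\begin{lem}
We have $j_3^*\circ D=0$ and $i^*\circ D=0$.
\end{lem}

\begin{proof}
Let $H$ be $\SO_4$ or $\SL_3$. From $R_{27}\oplus\CC=S^2R_7$ we find that the irreducible $H$-summands of $R_{27}$ have dimensions $1,4,5,8,9$ in the first case and $1,3,3,6,6,8$ in the second. Let $v$ span the trivial summand.

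If $c(v)=0$, then either $v$ or the linear form $c(v,v,\cdot)$ is a non-zero vector in the orbit of a highest weight vector. So $\iota(H)$ lies in a Levi subgroup of type $D_5$, which splits $\CC^{27}$ into summands of dimensions $1,10,16$. Both lists rule this out. Hence $c(v)\ne0$, and the stabilizer of $v$ is a conjugate of $\mathrm{F}_4$. The restrictions of $\iota$ and $\sigma\iota$ to $H$ are therefore conjugate.
\end{proof}

\begin{lem}
The map $D$ is non-zero on every smooth curve of genus $g\ge2$.
\end{lem}

\begin{proof}
We pass to conformal blocks. There pull-back is restriction of linear forms along the inclusion of vacuum modules which preserves the vacuum vector $v_0$ (\cite{Be} Proposition 5.2). In a family of smooth curves $\iota^*$ is projectively flat (\cite{Be} Proposition 5.8). The involution $\sigma^*$ commutes with the Sugawara operators, hence with the connection. So $D=\iota^*(1-\sigma^*)$ has the same rank on all smooth curves of genus $g$. Conformal blocks form vector bundles over families of stable pointed curves \cite{TUY}, and $D$ extends to them. It is thus enough to find one stable curve on which $D\ne0$.

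Join $C_1=\PP^1$ at three points to a rational curve $C_2$ with $g-2$ nodes, and mark a point $p_s$ on each $C_s$. Let $\mathcal H$ be the vacuum module of $\fe_6$ at level one, and let $c^\vee\in R_{27}^{\otimes3}$ be a non-zero $\EE_6$-invariant. The fusion rules of $\EE_6$ at level one are those of $\mathbb Z/3$. So the three-point blocks on $\PP^1$ \cite{B2} give maps
$$\psi_1:\mathcal H\to(R_{27}^*)^{\otimes3},\qquad\psi_2:\mathcal H\to R_{27}^{\otimes3},$$
with $\psi_1(v_0)=c$ and $\psi_2(v_0)=c^\vee$. Each $\psi_s$ is equivariant for $\fe_6\otimes\cO(C_s\setminus p_s)$, which acts on the target by evaluation at the three points. The pairing $\psi=\langle\psi_1,\psi_2\rangle$ is a conformal block on $C_1\cup C_2$.

Suppose $D\psi=0$. Since $R_{27}$ is self-dual, $\sigma\iota=\beta\iota\beta^{-1}$ for some $\beta\in\mathrm{GL}(R_{27})$. Evaluate $D\psi$ on $Xv_0\otimes v_0$, with $X$ in the enveloping algebra of $\fg_2\otimes\cO(C_1\setminus p_1)$. By Burnside's theorem this algebra maps onto $\mathrm{End}((R_{27}^*)^{\otimes3})$. So
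$$\langle Xc,c^\vee\rangle=\langle X\beta^{-1}c,\beta^{-1}c^\vee\rangle$$
for every endomorphism $X$. It follows that $\beta^{-1}c$ is proportional to $c$, and after rescaling $\beta\in\EE_6$.

Then $\mathrm{Ad}(\beta)^{-1}\sigma$ is an outer automorphism of $\fe_6$ which fixes $\fg_2$ pointwise. It acts on $R_{64}$ by a scalar, which must be $-1$ because the Killing form is preserved. But the fixed algebra of an involution of $\fe_6$ has dimension at least $36$, not $14$. This contradiction proves the lemma.
\end{proof}

\subsection{Theorem II}

Restriction is injective by Proposition \ref{dual}. Let $u=\Psi(\nu)$ be constant on fibres. We must show that $\nu$ factors through $\mu$.

Take $w$ as in Lemma \ref{weyl}, and let $\tau$ be the corresponding cyclic permutation of the first three factors $V_1$ of $V_4\otimes V_1^{\otimes4}$. For a $Z$-bundle $t$, let $t'$ be obtained from $t$ by the automorphism $\mathrm{Ad}(w)$ of $Z$. Then $w$ defines an isomorphism between the $\GG$-bundles of $t$ and $t'$, and we use it to identify the two fibres of $\cL_\GG^2$.

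By Lemma \ref{weyl}, $\phi(w)$ identifies the $\EE_8$-bundle of $(t,E_0,\dots,E_4)$ with the one obtained by replacing $t$ with $t'$ and permuting $E_1,E_2,E_3$. When all $E_s$ are trivial, this is the identification just chosen. Therefore
$$\delta''(t')=\tau\,\delta''(t).$$
The equality $u(t')=u(t)$ now reads $\nu\mu'\tau\,\delta''(t)=\nu\mu'\,\delta''(t)$. By Lemma \ref{span} the invariant forms $\nu\mu'\tau$ and $\nu\mu'$ are equal. In other words,
$$\nu(vab\otimes c\otimes d)=\nu(vac\otimes b\otimes d)\qquad(v\in V_4,\ a,b,c,d\in V_1).$$
Since $V_5=V_4\cdot V_1$, Proposition \ref{mult}(ii) shows that $\nu$ kills the kernel of $\mu$. So $\nu=\lambda\circ\mu$ with $\lambda$ invariant, and $u$ is the restriction of $\Phi(\lambda)$.

\section{Further remarks}

\subsection{Genus two}
For $g=2$ the map $j_2^*$ embeds the $30$-dimensional space recorded in \cite{GP} into a space of dimension $60$. The space $U$ has dimension $\dim V_6=84$, so constancy on fibres imposes exactly $54$ conditions.

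\subsection{Levels three and higher}
For $l\ge3$ we have shown that $j_l^*$ is neither injective nor surjective, but we have not computed its kernel or its image. In particular we do not know whether the kernel of $j_3^*$ equals the image of $D$.

\end{document}
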